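\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=1.3in,right=1.3in,bottom=1.25in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}

\newtheorem{innerthm}{Theorem}
\newenvironment{restated}[1]{\renewcommand\theinnerthm{#1}\innerthm}{\endinnerthm}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\onto}{\twoheadrightarrow}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}

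\numberwithin{equation}{section}

\begin{document}

\title{Eisenstein primes and the integral basis problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Emerton proved that the theta series of a definite quaternion algebra of prime discriminant span the natural lattice of weight two modular forms over $\Z$. We show that the analogous statement for composite discriminant is false, even after inverting any fixed integer, and that it fails for a set of discriminants of density one. More precisely, let $D$ be the discriminant and let $p\geq 5$ be a prime not dividing $D\varphi(D)$. We prove that $p$ divides the index of the theta lattice if and only if $D$ has at least five prime factors, at least two of which are congruent to $-1$ modulo $p$. We find the exact power of $p$ when there are just two such factors, and also when $D$ has five prime factors. The obstruction is supported at Eisenstein maximal ideals.
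\end{abstract}

\maketitle

\section{Introduction}

We start with the statement of the integral basis problem in weight two. Let $D$ be a product of an odd number $t$ of distinct primes, and let $\mathcal{O}$ be a maximal order in the definite quaternion algebra over $\Q$ of discriminant $D$. Choose representatives $I_1,\dots,I_h$ for the right ideal classes of $\mathcal{O}$, and set
$$\theta_{ij}(z)~=~\frac12\sum_{x\in I_iI_j^{-1}}\mathbf{e}\!\left(\frac{\nrd(x)}{\nrd(I_iI_j^{-1})}\,z\right),\qquad
E_D(z)~=~\frac{\varphi(D)}{24}+\sum_{n\geq1}\Bigg(\sum_{\substack{d\mid n\\ (d,D)=1}}d\Bigg)\mathbf{e}(nz),$$
where $\mathbf{e}(z)=\exp(2\pi\sqrt{-1}\,z)$ and $\varphi$ is Euler's function. These are modular forms of weight two on $\Gamma_0(D)$. Eichler \cite{Ei} showed that the $\theta_{ij}$ span the vector space $V_D=S_2^{\mathrm{new}}(\Gamma_0(D))\oplus\mathbb{C}E_D$. Define
\begin{align*}
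\cM_D&~=~\{f\in V_D: 2a_0(f)\in\Z\text{ and }a_n(f)\in\Z\text{ for all }n\geq1\},\\
\Theta_D&~=~\text{the $\Z$-span of the $\theta_{ij}$},\\
i(D)&~=~[\cM_D:\Theta_D].
\end{align*}
The index $i(D)$ is finite by Eichler's theorem. The integral basis problem asks whether it equals $1$, and if not, which primes divide it.

\begin{theorem}[Emerton \cite{Em}]\label{emerton} If $D$ is prime, then $i(D)=1$.
\end{theorem}

For composite $D$, units can cause trouble at $2$ and $3$. For instance, every maximal order of discriminant $30$ has six units. All non-constant coefficients of the $\theta_{ij}$ are then multiples of $3$, and so $3\mid i(30)$. In the same way $2\mid i(42)$. The substance of the problem therefore lies in the primes $p\geq5$.

The problem is local on the Hecke algebra, and the known results beyond Theorem \ref{emerton} avoid the Eisenstein maximal ideals. Hida \cite{Hi} treated level one over totally real fields after inverting an explicit integer, which includes the numerators of certain $L$-values. Helm \cite{He} described the Tate modules and character groups of Shimura curves at non-Eisenstein ideals. Manning \cite[Theorem 1.2]{Man} used patching to prove the relevant surjectivity at non-Eisenstein ideals of minimal level, under Taylor--Wiles and local hypotheses, even in cases where multiplicity one fails. In prime level the Eisenstein ideals are controlled by Mazur's theorem \cite{Maz} that the Hecke algebra is Gorenstein there. In composite level it need not be Gorenstein \cite{WWE}, and to our knowledge it has not been decided whether Theorem \ref{emerton} extends to all $D$ over $\Z[1/6]$.

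We show that it does not. In fact we decide whether $p$ divides $i(D)$ for every prime $p$ satisfying
\begin{equation}\tag{H}
p\geq5\qquad\text{and}\qquad p\nmid D\varphi(D).
\end{equation}
By duality, $p$ divides the cuspidal part of the index exactly when some Hecke operator which is nonzero on the new cusp forms modulo $p$ is zero on the quaternionic side modulo $p$. Thus our results exhibit congruences between newforms that the quaternion algebra does not detect.

\subsection{Main results}

\begin{restated}{\ref{main}} Suppose that $p$ satisfies $\mathrm{(H)}$, and let $q_1,\dots,q_k$ be the prime factors of $D$ that are congruent to $-1$ modulo $p$. Then $p\mid i(D)$ if and only if $t\geq5$ and $k\geq2$. For $t\geq5$ we have
$$\ord_p i(D)~\geq~\frac{t-3}{2}\sum_{1\leq a<b\leq k}\ord_p\gcd(q_a+1,q_b+1),$$
with equality if $k\leq2$ or $t=5$.
\end{restated}

For example, $7$ divides $i(2\cdot3\cdot5\cdot13\cdot41)$ exactly once. Every positive integer prime to $6$ divides $i(D)$ for infinitely many $D$ with five prime factors (Corollary \ref{every}). Letting $p$ vary with $D$, we find that failure is the typical behaviour.

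\begin{restated}{\ref{density}} Among the discriminants $D$ of definite quaternion algebras over $\Q$, those satisfying
$$i(D)~>~(\log D)^{\frac13\log\log\log D}$$
have density one. This remains true if $i(D)$ is replaced by its largest divisor prime to a fixed positive integer.
\end{restated}

We do not treat the primes dividing $6D\varphi(D)$. When $t\geq7$ and $k\geq3$ we prove only the stated lower bound for the exponent of $p$.

Here is a sketch of the argument. Let $m=(t-3)/2$. We localize at the Eisenstein maximal ideal, and take the part on which $U_v=-1$ for two primes $v=q_1,q_2$ and $U_v=1$ for the other primes $v\mid D$. Let $R$ be the resulting Hecke algebra and $\cX$ the Brandt module. Duality between modular forms and Hecke operators identifies the local index with $[\End_R(\cX):R]$. We then pass from $J_0(D)$ to $\cX$ through a chain of Shimura curves, moving one prime at a time from the level into the discriminant. The outcome is an isomorphism
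$$\cX~\cong~R+R\gamma+\cdots+R\gamma^m,$$
where $\gamma$ is a ratio of matrix entries of the monodromy operators at $q_2$ and $q_1$. Finally, Eichler's mass formula forces $\gamma$ to satisfy an equation of degree $m+1$ over $R$ whose leading coefficient occurs in no equation of lower degree. Such an equation produces endomorphisms of $\cX$ that do not lie in $R$.

\subsection{Outline} Section \ref{secBRANDT} splits the index into local pieces and interprets each of them by duality.

Section \ref{secSHIM} collects what we need about Galois representations, the bad reduction of Shimura curves, and degeneracy maps.

Section \ref{secEIS} describes the Tate modules of certain Shimura curves at Eisenstein ideals.

Section \ref{secINDEX} computes the local indices and proves Theorem \ref{main}, from which Theorem \ref{density} is deduced in Section \ref{secDENS}.

\subsection{Notation and conventions} Until Section \ref{secDENS}, the prime $p$ satisfies (H). The letters $v,r,q$ denote prime factors of $D$, so that $v\not\equiv0,1\pmod p$. A divisor of $D$ is called \emph{definite} if it has an odd number of prime factors, and \emph{indefinite} otherwise.

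We write $\chi$ for the $p$-adic cyclotomic character of $G_\Q$ and $\bar\chi$ for its reduction. We fix a decomposition group at each prime. Lengths are taken over $\Z_p$, and $Y^\vee=\Hom(Y,\Z_p)$. All newforms have weight two and trivial character.

\section{Brandt modules and duality}\label{secBRANDT}

\subsection{Components} The operators $T_\ell$ for primes $\ell\nmid D$ and $U_v$ for $v\mid D$ preserve $\cM_D$ and $\Theta_D$, and the $U_v$ act as involutions. By a \emph{component} we mean a pair $(\m,\epsilon)$, where $\m$ is a maximal ideal of residue characteristic $p$ in $\Z_p[T_\ell:\ell\nmid D]$ and $\epsilon=(\epsilon_v)_{v\mid D}$ is a family of signs. Tensoring with $\Z_p$, localizing at $\m$, and taking the summand where $U_v=\epsilon_v$ for all $v$, we obtain lattices $\Theta_{\m,\epsilon}\subset\cM_{\m,\epsilon}$. Put $\nu(\m,\epsilon)=\len(\cM_{\m,\epsilon}/\Theta_{\m,\epsilon})$. Then
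\begin{equation}\label{sum}
\ord_p i(D)~=~\sum_{(\m,\epsilon)}\nu(\m,\epsilon).
\end{equation}

\begin{prop}[Ribet; \cite{Yoo}, Proposition 2.1 and Theorem 1.2]\label{necessary} Let $f$ be a newform over $\overline{\Q}_p$ of level $N_f\mid D$ whose residual representation is reducible. Then its semisimplification is $\bar\chi\oplus1$. We have $a_v(f)=1$ for at least one $v\mid N_f$, and any $v\mid N_f$ with $a_v(f)=-1$ satisfies $v\equiv-1\pmod p$.
\end{prop}

Such a form is ordinary at $p$, with $a_p(f)\equiv1$. Hence only the following two kinds of component can contribute to (\ref{sum}), and we consider no others.
\begin{itemize}
\item \emph{Non-Eisenstein}: $(\m,\epsilon)$ comes from a newform of level $D$ with absolutely irreducible residual representation.
\item \emph{Eisenstein}: $\m=(p,\,T_\ell-\ell-1:\ell\nmid D)$, and $\epsilon_v=-1$ only if $v\equiv-1\pmod p$.
\end{itemize}

Fix a component. Write $D=SQ$, where $S$ is the product of the primes with $\epsilon_v=1$ and $Q$ is the product of those with $\epsilon_v=-1$. We use $r$ for prime factors of $S$ and $q$ for prime factors of $Q$.

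Consider the newforms $f$ over $\overline{\Q}_p$ of level $N_f\mid D$ that belong to $\m$ and satisfy $a_v(f)=\epsilon_v$ for all $v\mid N_f$. Let $K$ be the product of their coefficient fields over $\Q_p$, with one factor for each conjugacy class. Let $\TT\subset K$ be the order generated by the $T_\ell$ with $\ell\nmid D$. For $\Delta M\mid D$, let $K(\Delta,M)$ be the product of the factors with $\Delta\mid N_f\mid\Delta M$. We set
$$F~=~K(D,1),\qquad R~=~\text{the image of $\TT$ in $F$}.$$
Any of these rings may be zero.

\subsection{Brandt modules} Let $\Delta M\mid D$ with $\Delta$ definite. Consider the free $\Z_p$-module on the right ideal classes $[I]$ of an Eichler order of level $M$ in the quaternion algebra of discriminant $\Delta$. Let $u_I$ be half the number of units in the left order of $I$, and let $\langle\,,\rangle$ be the pairing for which the classes are orthogonal and $\langle[I],[I]\rangle=u_I$. It is perfect because $u_I\mid12$, and the Hecke operators $T_\ell$ are self-adjoint. The vector $\mathbf{u}=\sum u_I^{-1}[I]$ satisfies $\langle\mathbf{u},x\rangle=\deg x$. Eichler's mass formula reads
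\begin{equation}\label{mass}
\deg\mathbf{u}~=~\frac{\varphi(\Delta)}{12}\prod_{v\mid M}(v+1).
\end{equation}

The involutions $U_v$ for $v\mid\Delta$ and the Atkin--Lehner involutions $w_v$ for $v\mid M$ permute the ideal classes. We let $\cX(\Delta,M)$ be the summand of the localization at $\m$ on which
\begin{equation}\label{signs}
U_v=\epsilon_v\quad(v\mid\Delta),\qquad w_v=-\epsilon_v\quad(v\mid M).
\end{equation}
The pairing on $\cX(\Delta,M)$ is still perfect. Let $\cX^0(\Delta,M)$ be the submodule of elements of degree zero. Since the involutions preserve degrees,
\begin{equation}\label{cuspidal}
\cX(\Delta,M)=\cX^0(\Delta,M)\quad\text{unless $\m$ is Eisenstein, $\Delta\mid S$ and $M\mid Q$.}
\end{equation}
The Atkin--Lehner involutions at the primes where a form is old act on its space of oldforms through the regular representation. So the Jacquet--Langlands correspondence shows that $\cX^0(\Delta,M)\otimes\Q_p$ is free of rank one over $K(\Delta,M)$.

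\subsection{Duality} For a lattice $P$ in a free $F$-module of rank one, write $(P:P)=\{a\in F:aP\subset P\}$.

\begin{prop}[cf.\ \cite{Em}]\label{duality} Let $\cX=\cX(D,1)$. If the component is non-Eisenstein or $Q\neq1$, then
$$\nu(\m,\epsilon)~=~\len\big((\cX:\cX)/R\big).$$
In particular, $\nu(\m,\epsilon)=0$ if $\cX$ is a cyclic $R$-module.
\end{prop}

\begin{proof} By the definition of the Brandt matrices, the Hecke-bilinear map
$$\theta(x,y)~=~\tfrac12\deg x\deg y+\sum_{n\geq1}\langle T_nx,y\rangle\,\mathbf{e}(nz)$$
sends $([I_i],[I_j])$ to $\theta_{ij}$; see \cite{Ei,Gr}. Our hypothesis ensures that $\cM_{\m,\epsilon}$ consists of cusp forms. As $a_n(f)=a_1(T_nf)$ and the $T_n$ span $R$, the pairing $(f,T)\mapsto a_1(Tf)$ identifies $\cM_{\m,\epsilon}$ with $R^\vee$. The map $\theta:\cX\otimes_{\Z_p}\cX\to R^\vee$ is then dual to the inclusion $R\to\End_{\Z_p}(\cX)$. Its cokernel therefore has the same length as the torsion submodule of $\End_{\Z_p}(\cX)/R$, and this submodule is $(\cX:\cX)/R$.
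\end{proof}

\section{Galois representations and Shimura curves}\label{secSHIM}

\subsection{The Galois representation} Let $\rho:G_\Q\to\mathrm{GL}_2(K)$ be the product of the representations attached to our newforms. Each factor is irreducible, $\det\rho=\chi$, and $\tr\rho$ takes values in $\TT$. Let $E\subset M_2(K)$ be the $\TT$-algebra generated by the image of $\rho$. It is finite over $\Z_p$.

For $v\mid D$, choose a lift $\phi_v$ of arithmetic Frobenius and an element $\tau_v$ of inertia generating its maximal pro-$p$ quotient. Put $N_v=\rho(\tau_v)-1$. Modulo $\m$, the characteristic polynomial of $\rho(\phi_v)$ has the roots $\epsilon_vv$ and $\epsilon_v$, which are distinct by (H). Let $e_v\in\TT[\rho(\phi_v)]$ be the rank one idempotent belonging to the root that lifts $\epsilon_vv$. On a factor of $K$ with $v\nmid N_f$ we have $N_v=0$. On a factor with $v\mid N_f$ the operator $N_v$ is nonzero and nilpotent, and $\phi_v$ acts on its image by $\epsilon_vv$. Thus
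\begin{equation}\label{monodromy}
N_v~=~e_vN_v(1-e_v).
\end{equation}

In the Eisenstein case, choose also $\sigma_0$ in the inertia group at $p$ with $\bar\chi(\sigma_0)\neq1$, and put $e_p=(\rho(\sigma_0)-1)/(\chi(\sigma_0)-1)$. Since our newforms are ordinary, $e_p$ is a rank one idempotent and
\begin{equation}\label{ordinary}
(1-e_p)\rho(\sigma)e_p~=~0\qquad\text{for all }\sigma\in G_{\Q_p}.
\end{equation}

Given a basis of $K^2$, we write
$$\rho(\sigma)=\begin{pmatrix}a(\sigma)&b(\sigma)\\c(\sigma)&d(\sigma)\end{pmatrix},\qquad
e^-=\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad e^+=\begin{pmatrix}0&0\\0&1\end{pmatrix}.$$

\begin{lemma}[cf.\ \cite{BC}, Chapter 1]\label{gma} There is a basis of $K^2$ in which $E=\left(\begin{smallmatrix}\TT&\cB\\ \cC&\TT\end{smallmatrix}\right)$ for $\TT$-submodules $\cB,\cC\subset K$, and the following hold.
\begin{enumerate}
\item For $r\mid S$ the idempotent $e_r$ is conjugate in $E$ to $e^-$, and for $q\mid Q$ the idempotent $e_q$ is conjugate to $e^+$.
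\item In the non-Eisenstein case, $\cB=\cC=\TT$.
\item In the Eisenstein case, $a\equiv\chi$ and $d\equiv1$ modulo $\m$, we have $\cB\cC\subset\m$, and $e_p$ is conjugate to $e^-$.
\end{enumerate}
\end{lemma}

\begin{proof} In the non-Eisenstein case $\rho$ can be realized over $\TT$ by \cite[Th\'eor\`eme 2]{Ca}. Then $E=M_2(\TT)$, and all its rank one idempotents are conjugate.

In the Eisenstein case take a basis with $e_p=e^-$. The elements $a(\sigma)=\tr(e_p\rho(\sigma))$ and $d(\sigma)$ lie in $\TT$, and the congruence $\tr\rho\equiv\chi+1$ gives $a\equiv\chi$ and $d\equiv1$. Hence $b(\sigma)c(\tau)=a(\sigma\tau)-a(\sigma)a(\tau)\in\m$. Reducing the diagonal entries defines a surjection $E\to\F_p\times\F_p$ whose kernel is the radical. It sends $\rho(\phi_v)$ to $(v,1)$, and therefore sends $e_r$ to $(1,0)$ and $e_q$ to $(0,1)$. Idempotents that agree modulo the radical are conjugate.
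\end{proof}

Conjugating $\rho$ by a unit of $E$ changes neither $E$ nor the conclusions of the lemma. For any one prime $q\mid Q$ we may therefore assume that $e_q=e^+$, and we then say that the basis is \emph{adapted to $q$}. By (\ref{monodromy}), the only entry of $N_q$ that can be nonzero in such a basis is $c(\tau_q)$.

\subsection{Monodromy} Let $\Delta M\mid D$ with $\Delta$ indefinite. Take the $p$-adic Tate module of the Jacobian of the Shimura curve of discriminant $\Delta$ and level $\Gamma_0(M)$; for $\Delta=1$ this Jacobian is $J_0(M)$. Let $\cT(\Delta,M)$ be the summand of its localization at $\m$ defined by (\ref{signs}). Here $U_v$, for $v\mid\Delta$, is the involution acting by $a_v(f)$ on the part belonging to $f$. The Weil pairing on $\cT(\Delta,M)$ is perfect, and $\cT(\Delta,M)$ is isomorphic to an $E$-stable lattice in $K(\Delta,M)^2$.

For such a lattice $\cT$ we set $\cT^\pm=e^\pm\cT$ and regard both as $\TT$-submodules of $K$. Thus $\cC\cT^-\subset\cT^+$. The \emph{$v$-new submodule} of a Tate module or Brandt module is its intersection with the part of its $\Q_p$-span belonging to the newforms with $v\mid N_f$. The \emph{$v$-new quotient} is its projection to that part.

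\begin{prop}[\cite{Ri90}, \S\S2--4; \cite{Bu}; \cite{He}]\label{geometry} Let $\Delta Mv\mid D$.
\begin{enumerate}
\item[(a)] Suppose that $\Delta$ is indefinite. Let $\cT=\cT(\Delta,Mv)$, let $\cT_1$ be its $v$-new submodule, and let $Y=\cX^0(\Delta v,M)$. Then the $v$-new quotient of $(1-e_v)\cT$ is isomorphic to $Y$, and $e_v\cT_1/N_v\cT\cong Y^\vee/Y$.
\item[(b)] Suppose that $\Delta$ is definite. Let $\cT=\cT(\Delta v,M)$, and let $Y$ be the $v$-new submodule of $\cX(\Delta,Mv)$. Then $e_v\cT$ is isomorphic to $Y^\vee$, which is the $v$-new quotient of $\cX(\Delta,Mv)$, and $e_v\cT/N_v\cT\cong Y^\vee/Y$. The surjection $\cX(\Delta,Mv)\onto e_v\cT$ commutes with pushforward along the maps that forget the level structure at a prime dividing $M$.
\end{enumerate}
All these maps are Hecke-equivariant.
\end{prop}

\begin{proof} We translate the cited results into our notation. In both cases the Jacobian is semistable at $v$. The relevant summand of its character group is $Y$, and the monodromy pairing is the restriction of $\langle\,,\rangle$. This comes from the models of Deligne--Rapoport and Buzzard in case (a), and from the \v{C}erednik--Drinfeld uniformization in case (b).

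By Grothendieck's theory, $\cT/\ker N_v\cong Y$, the saturation of $N_v\cT$ in $\cT$ is isomorphic to $Y^\vee$, and $N_v$ induces the map $Y\to Y^\vee$ given by the pairing. By (\ref{monodromy}), $\cT/\ker N_v$ is the $v$-new quotient of $(1-e_v)\cT$, while the saturation of $N_v\cT$ is $e_v$ times the $v$-new submodule. In case (b) that submodule is all of $\cT$. Since the pairing on $\cX(\Delta,Mv)$ is perfect, its $v$-new quotient is $Y^\vee$.

For the last assertion of (b), the ideal classes index the edges of the dual graph, compatibly with the forgetful maps. Our surjection sends $[I]$ to $u_I$ times the vanishing cycle of the corresponding node, whose thickness is $u_I$. If $[I']$ lies over $[I]$, the pushforward of the vanishing cycle of $[I']$ is $u_I/u_{I'}$ times that of $[I]$. This gives the required compatibility.
\end{proof}

Combining this with Lemma \ref{gma}(1) gives four ways of moving a prime from the level into the discriminant.

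\begin{cor}\label{moves} For $r\mid S$ and $q\mid Q$ there are Hecke-equivariant surjections
\begin{align*}
\cT^+(\Delta,Mr)&\onto\cX^0(\Delta r,M), & \cT^-(\Delta,Mq)&\onto\cX(\Delta q,M) &&(\Delta\text{ indefinite}),\\
\cX(\Delta,Mr)&\onto\cT^-(\Delta r,M), & \cX(\Delta,Mq)&\onto\cT^+(\Delta q,M) &&(\Delta\text{ definite}).
\end{align*}
Each identifies its target with the quotient of its source that is new at the prime being moved. Those in the second row commute with pushforward along the forgetful maps at primes dividing $M$.
\end{cor}

\begin{cor}\label{toric} Let $\Delta$ be indefinite, let $\Delta Mq\mid D$ with $q\mid Q$, and use a basis adapted to $q$. If $\cT_1$ is the $q$-new submodule of $\cT=\cT(\Delta,Mq)$, then $\cT_1^+=c(\tau_q)\cT^-$.
\end{cor}

\begin{proof} By (\ref{cuspidal}), the module $Y$ of Proposition \ref{geometry}(a) is all of $\cX(\Delta q,M)$. Hence $Y^\vee/Y=0$.
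\end{proof}

\subsection{Degeneracy maps} Let $\Delta Mv\mid D$. Let $\Lambda$ and $\Lambda_0$ be the modules of discriminant $\Delta$ and of levels $Mv$ and $M$; they are Brandt modules if $\Delta$ is definite and Tate modules otherwise. Let $\alpha$ forget the level structure at $v$, and put $\beta=\alpha w_v$. We write
$$\pi=\alpha_*:\Lambda\to\Lambda_0,\qquad \iota=\tfrac12(1-\epsilon_vw_v)\alpha^*:\Lambda_0\to\Lambda.$$
These maps are adjoint to each other. Define
$$\eta_v~=~\tfrac12\big(v+1-\epsilon_v\tr\rho(\phi_v)\big)~\in~\TT.$$
This element vanishes on the factors of $K$ with $v\mid N_f$. By the Weil bound it is nonzero on each of the other factors.

\begin{lemma}\label{congruence} Suppose that $\pi$ is surjective. If $\Delta$ is definite, suppose also that $\Lambda$ and $\Lambda_0$ consist of elements of degree zero. Let $\Lambda_1$ and $\Lambda'$ be the $v$-new submodule and the $v$-new quotient of $\Lambda$. Then
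$$\Lambda_1=\ker\pi,\qquad \Lambda'=\Lambda/\eta_v\Lambda,\qquad \Lambda'/\Lambda_1\cong\Lambda_0/\eta_v\Lambda_0,$$
where the last isomorphism is induced by $\pi$.
\end{lemma}

\begin{proof} We have $\alpha_*\alpha^*=v+1$ and $\beta_*\alpha^*=T_v$, so $\pi\iota=\eta_v$. Comparing ranks, we see that $\iota\Lambda_0$ spans the $v$-old part of $\Lambda\otimes\Q_p$. It follows that $\ker\pi=\Lambda_1$ and $\iota\pi=\eta_v$. Since $\pi$ is surjective and the pairings are perfect, $\iota\Lambda_0=\eta_v\Lambda$ is saturated in $\Lambda$. It is therefore the kernel of $\Lambda\to\Lambda'$. Applying $\pi$ to $\Lambda/(\Lambda_1+\iota\Lambda_0)$ gives the last assertion.
\end{proof}

We need two known forms of Ihara's lemma.

\begin{lemma}\label{ihara} The map $\pi$ is surjective in each of the following cases:
\begin{enumerate}
\item $\Delta=1$;
\item $\Delta$ is definite, and either $\epsilon_v=-1$ or $\cX(\Delta,M)=\cX^0(\Delta,M)$.
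\end{enumerate}
\end{lemma}

\begin{proof} Let $x\in\Lambda_0$. It suffices to find $y$ in the full Tate or Brandt module of level $Mv$ with $(\alpha_*y,\beta_*y)=(x,-\epsilon_vx)$, because the projection of $y$ to $\Lambda$ then maps to $x$.

In case (1), the kernel of $J_0(M)^2\to J_0(Mv)$ is isomorphic to the Shimura subgroup of $J_0(M)$ \cite[Theorem 4.3]{Ri84}. Its order divides $\varphi(M)$ and so is prime to $p$. Dually, $(\alpha_*,\beta_*)$ is surjective on $p$-adic Tate modules.

In case (2), $(\alpha_*,\beta_*)$ is the incidence map of a bipartite graph, which is connected by strong approximation. Its image thus consists of all pairs of elements of equal degree, and $(x,-\epsilon_vx)$ is such a pair.
\end{proof}

\subsection{Multiplicity one} From now on we write
$$L~=~\cT^-(1,D)~\subset~K.$$

\begin{prop}\label{multone} The image of $L$ in $F$ is free of rank one over $R$.
\end{prop}

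\begin{proof} We may assume that $R\neq0$, and it is enough to show that the image is cyclic. The full Hecke algebra of $J_0(D)$ over $\Z_p$, including the $U_v$, surjects onto $R$. Let $\mathfrak{M}$ be the preimage of the maximal ideal, and let $H$ be the $\mathfrak{M}$-adic Tate module of $J_0(D)$. The image of $\cT(1,D)$ in $F^2$ is a quotient of $H$.

In the non-Eisenstein case $H$ is generated by two elements, since $p\nmid 2D$ \cite[Theorem 5.2(b)]{Ri90}. The image of $\cT(1,D)$ is a direct sum of two copies of the image of $L$, so the latter is cyclic.

In the Eisenstein case $\mathfrak{M}$ is ordinary. The $q$-expansion principle gives $\dim J_0(D)(\overline{\F}_p)[\mathfrak{M}]\leq1$, and by Cartier duality the multiplicative part $(\sigma_0-1)H$ of $H$ is cyclic; see \cite[II, \S14]{Maz} and \cite[\S2.1]{Wi}. The result follows because $e_p$ is conjugate to $e^-$.
\end{proof}

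\section{Tate modules at Eisenstein ideals}\label{secEIS}

In this section the component is Eisenstein.

\subsection{Generators of $\cC$} We use the method of Kurihara \cite{Ku} and Harder--Pink \cite{HP}, which turns quotients of $\cC$ into Galois extensions. A closely related computation in squarefree level appears in \cite{WWE}.

\begin{lemma}\label{generators} The $\TT$-module $\cC$ is generated by the elements $c(\tau_q)$ with $q\mid Q$. Consequently $K(\Delta,M)=0$ whenever $\Delta M\mid S$.
\end{lemma}

\begin{proof} Let $\lambda:\cC\to\TT/\m=\F_p$ be a $\TT$-linear map that kills every $c(\tau_q)$. By Nakayama's lemma it suffices to show that $\lambda=0$. As $\cB\cC\subset\m$, the rule
$$\psi\begin{pmatrix}a&b\\c&d\end{pmatrix}~=~\begin{pmatrix}\bar a&0\\\lambda(c)&\bar d\end{pmatrix}$$
defines a ring homomorphism $\psi:E\to M_2(\F_p)$. The representation $\psi\rho$ has diagonal characters $\bar\chi$ and $1$, and it is unramified outside $pS$.

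Let $r\mid S$. The matrix $\psi(N_r)$ is strictly lower triangular, and the second column of $\psi(e_r)$ is zero. So $\psi(N_r)=\psi(e_r)\psi(N_r)=0$, and $\psi\rho$ is unramified at $r$. By (\ref{ordinary}), the image of $\psi(e_p)$ is a $G_{\Q_p}$-stable line. It is complementary to the trivial subrepresentation, so $\psi\rho$ splits on $G_{\Q_p}$.

The restriction of $\lambda\circ c$ to $G_{\Q(\mu_p)}$ is therefore an everywhere unramified homomorphism, which factors through the $\bar\chi^{-1}$-eigenspace of the class group of $\Q(\mu_p)$ modulo $p$. That eigenspace vanishes by Herbrand's theorem \cite[Theorem 6.17]{Wa}, because $B_2=1/6$. Hence $\psi\rho$ has abelian image, and $\psi(E)$ is commutative. Since $\psi(E)$ contains $\psi(e^-)$, it consists of diagonal matrices. Thus $\lambda=0$.

On a factor of $K$ with $N_f\mid S$ all the $c(\tau_q)$ vanish. The representation would be reducible on such a factor, so there are none.
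\end{proof}

\subsection{Generation by the minus part} For $\Delta=1$ the first assertion below can also be deduced from Vatsal's theorem \cite{Va} on multiplicative subgroups of $J_0(M)$.

\begin{prop}\label{generation} Let $\Delta\mid S$ be indefinite and let $\Delta M\mid D$. Then
$$\cT^+(\Delta,M)~=~\cC\,\cT^-(\Delta,M).$$
Moreover, $\pi:\cT(\Delta,Mv)\to\cT(\Delta,M)$ is surjective for every prime $v$ dividing $D/\Delta M$.
\end{prop}

\begin{proof} We first show that $\pi$ is surjective on minus parts. For $\Delta=1$ this is Lemma \ref{ihara}(1). Otherwise choose $r\mid\Delta$. By Corollary \ref{moves} it is enough to show that $\cX(\Delta/r,Mrv)\to\cX(\Delta/r,Mr)$ is surjective. Since $r$ divides the level, this follows from (\ref{cuspidal}) and Lemma \ref{ihara}(2).

We now prove the displayed equality by induction on the number of primes dividing both $M$ and $Q$. If there are none, both sides vanish by Lemma \ref{generators}. Otherwise let $q$ be such a prime. The equality is unaffected by conjugation in $E$, so we may use a basis adapted to $q$. Put $\cT=\cT(\Delta,M)$ and $\cT_0=\cT(\Delta,M/q)$. The first paragraph and the inductive hypothesis give
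$$\pi(\cC\cT^-)~=~\cC\cT_0^-~=~\cT_0^+.$$
Hence $\pi$ is surjective and $\cT^+=\cC\cT^-+\cT_1^+$, where $\cT_1=\ker\pi$ is the $q$-new submodule. By Corollary \ref{toric}, $\cT_1^+\subset\cC\cT^-$. This proves the equality. The second assertion follows from it and the first paragraph.
\end{proof}

When the level is complementary to the discriminant, we abbreviate $\cT(\Delta,D/\Delta)$ to $\cT[\Delta]$ and $\cX(\Delta,D/\Delta)$ to $\cX[\Delta]$. Products such as $\cC^jL$ are formed in $K$.

\begin{cor}\label{powers} Let $\Delta\mid S$. If $\Delta$ has $2j$ prime factors, then $\cT^-[\Delta]$ is a quotient of $\cC^jL$. If $\Delta$ has $2j-1$ prime factors and $\Delta\neq S$, then $\cX[\Delta]$ is a quotient of $\cC^jL$.
\end{cor}

\begin{proof} We add primes to $\Delta$ one at a time, starting from $\cT^-[1]=L$. A surjection $\cC^jL\onto\cT^-[\Delta]$ extends to a $K$-linear map. By Proposition \ref{generation}, this map carries $\cC^{j+1}L$ onto $\cT^+[\Delta]$. If $\Delta rr'\mid S$, then Corollary \ref{moves} and (\ref{cuspidal}) give surjections $\cT^+[\Delta]\onto\cX[\Delta r]\onto\cT^-[\Delta rr']$.
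\end{proof}

\section{The index of the theta lattice}\label{secINDEX}

\subsection{Components that do not contribute} Let $s$ and $u$ be the numbers of prime factors of $S$ and $Q$, so that $s+u=t$ is odd. The non-Eisenstein case of the next proposition is essentially Helm's multiplicity one theorem \cite{He}.

\begin{prop}\label{vanishing} We have $\nu(\m,\epsilon)=0$ for every non-Eisenstein component. The same holds for an Eisenstein component if $u\leq1$, if $s\leq1$, or if $u=s+1$.
\end{prop}

\begin{proof} Suppose first that the component is Eisenstein and $u=0$. Then $K=0$ by Lemma \ref{generators}, so $\cM_{\m,\epsilon}=\Z_pE_D$. Since $E_D=\theta(\mathbf{u},[I_1])$, we have $\nu(\m,\epsilon)=0$. If the component is Eisenstein and $s=0$, then $\cM_{\m,\epsilon}=0$ by Proposition \ref{necessary}.

In each remaining case we show that $\cX[D]$ is a quotient of $L$. It is then a quotient of the image of $L$ in $F$, so Propositions \ref{multone} and \ref{duality} finish the proof.

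In the non-Eisenstein case $\cT^+\cong\cT^-$ for every Tate module, because $E=M_2(\TT)$. We may therefore apply Corollary \ref{moves} to the prime factors of $D$ in any order.

Now let the component be Eisenstein. If $u=1$, then $\cC$ is principal by Lemma \ref{generators}. So $\cT^-[S]$ is a quotient of $L$ by Corollary \ref{powers}, and it surjects onto $\cX[D]$.

If $u=s+1$, we move the primes of $Q$ and $S$ alternately:
$$L=\cT^-[1]\onto\cX[q_1]\onto\cT^-[q_1r_1]\onto\cX[q_1r_1q_2]\onto\cdots\onto\cX[D].$$

Finally, suppose that $S=r$ is prime and $u\geq2$. Let $\Delta\mid Q$ be indefinite with $\Delta\neq1$. By Proposition \ref{necessary}, all of $\cT[\Delta]$ is $r$-new. Proposition \ref{geometry}(a) and (\ref{cuspidal}) then give $e_r\cT[\Delta]=N_r\cT[\Delta]$, so $\cT^-[\Delta]$ is a quotient of $\cT^+[\Delta]$. We obtain surjections
$$L\onto\cX[q_1]\onto\cT^+[q_1q_2]\onto\cT^-[q_1q_2]\onto\cX[q_1q_2q_3]\onto\cdots,$$
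which we follow until we reach $\cT^+[Q]$. This module surjects onto $\cX[D]$.
\end{proof}

\subsection{A lemma on multiplier rings} The elements $\zeta$ constructed in the next proof are those used by Birch and Merriman \cite{BM} to attach an order to a binary form.

\begin{lemma}\label{multiplier} Let $\gamma\in F$, let $P_j=R+R\gamma+\cdots+R\gamma^j$, and put $h_j=\len(P_j/P_{j-1})$ for $j\geq1$. Then $h_1\geq h_2\geq\cdots$, and for every $m\geq1$,
$$\len\big((P_m:P_m)/R\big)~=~\sum_{j=1}^m(h_j-h_{m+1}).$$
\end{lemma}

\begin{proof} We have $P_j/P_{j-1}\cong R/J_j$, where $J_j=\{a\in R:a\gamma^j\in P_{j-1}\}$. These ideals increase with $j$, which gives the first assertion.

Put $A_j=(P_m:P_m)\cap P_j$. Then $A_0=R$, and $A_m=(P_m:P_m)$ because $1\in P_m$. For $1\leq j\leq m$, taking the coefficient of $\gamma^j$ embeds $A_j/A_{j-1}$ in $R/J_j$. It suffices to show that the image is $J_{m+1}/J_j$.

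If $\zeta\in A_j$ has leading coefficient $a$, then $\zeta\gamma^{m+1-j}\in P_m$, so $a\in J_{m+1}$. Conversely, let $a_0\in J_{m+1}$, and choose a relation
$$a_0\gamma^{m+1}+a_1\gamma^m+\cdots+a_{m+1}~=~0\qquad(a_i\in R).$$
Set $\zeta=a_0\gamma^j+a_1\gamma^{j-1}+\cdots+a_{j-1}\gamma$. For $0\leq i\leq m-j$ it is clear that $\zeta\gamma^i\in P_m$. The relation shows that
$$\zeta\gamma^{m+1-j}~=~-(a_j\gamma^{m+1-j}+\cdots+a_{m+1})~\in~P_{m+1-j},$$
and hence $\zeta\gamma^i\in P_i\subset P_m$ for $m+1-j\leq i\leq m$. Thus $\zeta\in A_j$.
\end{proof}

\subsection{Components with two minus signs}

\begin{theorem}\label{local} Let $t\geq5$, and let $(\m,\epsilon)$ be an Eisenstein component with $Q=q_1q_2$. Then
$$\nu(\m,\epsilon)~=~\frac{t-3}{2}\,\ord_p\gcd(q_1+1,q_2+1).$$
\end{theorem}

\begin{proof} Put $m=(t-3)/2\geq1$ and $n=\ord_p\gcd(q_1+1,q_2+1)$, so that $S$ has $2m+1$ prime factors. We use a basis adapted to $q_1$ and set $c_i=c(\tau_{q_i})$. Then $\cC=c_1\TT+c_2\TT$ by Lemma \ref{generators}. The element $c_1$ is nonzero on exactly those factors of $K$ with $q_1\mid N_f$, so we may define $\gamma=c_2/c_1\in F$. Let $P_j$ and $h_j$ be as in Lemma \ref{multiplier}. By Proposition \ref{multone} the image of $L$ in $F$ is $Rx$ for some $x\in F^\times$. Therefore
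\begin{equation}\label{image}
\text{the image of $\cC^jL$ in $F$ is }c_1^jxP_j.
\end{equation}

Let $K_0=K(Sq_2,1)$, which equals $K(S,q_2)$ by Lemma \ref{generators}. The element $\eta=\eta_{q_1}$ is invertible in $K_0$. Let $\delta$ be the $p$-adic valuation of its norm from $K_0$ to $\Q_p$. Then $\len(Y/\eta Y)=\delta$ for every $\TT$-stable lattice $Y$ in $K_0$. The theorem rests on three claims.

\medskip
\noindent\textbf{Claim 1:} $\cX[D]\cong P_m$.

\smallskip
\noindent\textbf{Claim 2:} $h_m\geq\delta$ and $h_{m+1}=\delta-n$.

\smallskip
\noindent\textbf{Claim 3:} $h_1\leq\delta$.
\medskip

Since the $h_j$ are non-increasing, Claims 2 and 3 give $h_j-h_{m+1}=n$ for $1\leq j\leq m$. Claim 1, Proposition \ref{duality} and Lemma \ref{multiplier} then give $\nu(\m,\epsilon)=mn$. It remains to prove the claims.

\medskip
\emph{Proof of Claim 1:} Write $S=\Delta rr'$, where $\Delta$ has $2m-1$ prime factors. Corollaries \ref{powers} and \ref{moves}, together with (\ref{cuspidal}), give surjections
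\begin{equation}\label{chain}
\cC^mL\onto\cX[\Delta]\onto\cT^+[\Delta q_2]\onto\cX[\Delta q_2r]\onto\cT^-[Sq_2]\onto\cX[D].
\end{equation}
Each term is a lattice of rank one over a factor of $K$, and is therefore isomorphic to the image of $\cC^mL$ in that factor. Now apply (\ref{image}).

\medskip
\emph{Proof of Claim 2:} Put $\cT=\cT(Sq_2,q_1)$ and $\cT_0=\cT(Sq_2,1)$. Let $\cT_1$ and $\cT'$ be the $q_1$-new submodule and the $q_1$-new quotient of $\cT$.

We first check that $\pi:\cT\to\cT_0$ is surjective. Choose $r\mid S$. By Corollary \ref{moves}, its minus and plus parts are induced by
$$\cX(Sq_2/r,rq_1)\to\cX(Sq_2/r,r)\qquad\text{and}\qquad\cX(S,q_2q_1)\to\cX(S,q_2),$$
respectively. Both maps are surjective by Lemma \ref{ihara}(2), since $\epsilon_{q_1}=-1$. Lemma \ref{congruence} now gives an isomorphism of $E$-modules
\begin{equation}\label{raising}
\cT'/\cT_1~\cong~\cT_0/\eta\cT_0,
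\end{equation}
whose plus and minus parts each have length $\delta$.

Consider the minus part. By (\ref{chain}) we may identify $\cT^-$ with the image of $\cC^mL$ in $K(Sq_2,q_1)=K_0\times F$, and then $\cT'^{\,-}=c_1^mxP_m$. The submodule $c_1\cC^{m-1}L$ of $\cC^mL$ has zero image in $K_0$. Hence $\cT_1^-\supset c_1^mxP_{m-1}$, and (\ref{raising}) gives $h_m\geq\delta$.

Now consider the plus part. By Corollary \ref{toric} we have
$$\cT_1^+~=~c_1\cT'^{\,-}~\subset~\cC\cT'^{\,-}~\subset~\cT'^{\,+}.$$
The first inclusion has cokernel isomorphic to $P_{m+1}/P_m$. By (\ref{raising}), the second has cokernel $\Phi/\eta\Phi$, where $\Phi=\cT_0^+/\cC\cT_0^-$. Consequently
$$h_{m+1}~=~\delta-\len(\Phi/\eta\Phi).$$

The $\TT$-module $\Phi$ is unaffected by conjugation in $E$, so we may compute it in a basis adapted to $q_2$. On $K_0$ the module $\cC$ is generated by $c(\tau_{q_2})$. Proposition \ref{geometry}(b) therefore gives
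$$\Phi~\cong~e_{q_2}\cT_0/N_{q_2}\cT_0~\cong~Y^\vee/Y,$$
where $Y$ is the $q_2$-new submodule of $\cX(S,q_2)$. As $K(S,1)=0$, we have $Y=\cX^0(S,q_2)$. This is the orthogonal complement of the primitive vector $\mathbf{u}$, which lies in $\cX(S,q_2)$. It follows that $Y^\vee=\cX(S,q_2)/\Z_p\mathbf{u}$, and that the degree map induces an isomorphism
$$\Phi~\cong~\Z_p/(\deg\mathbf{u})~=~\Z_p/(q_2+1),$$
by (\ref{mass}) and (H). (This is the component group used by Ribet to produce Eisenstein newforms of level $Sq_2$; see \cite[\S4]{Yoo}.) On $K_0$ we have $\eta=\frac12(q_1+1+T_{q_1})$, and $T_{q_1}$ multiplies degrees by $q_1+1$. So $\eta$ acts on $\Phi$ as $q_1+1$, and $\Phi/\eta\Phi$ has length $n$.

\medskip
\emph{Proof of Claim 3:} Put $W=\cT^+(1,Sq_2)$. Proposition \ref{generation} shows that $\cT^+(1,D)=\cC L$, and that $\pi$ maps this module onto $W$. The kernel is $c_1L$ by Corollary \ref{toric}. Thus $W\cong\cC L/c_1L$, and by (\ref{image}) the module $P_1/P_0$ is a quotient of $W$. Being an $R$-module, $P_1/P_0$ is killed by every $\eta_v$. It therefore suffices to prove that
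\begin{equation}\label{lowering}
W\Big/\sum_{r\mid S}\eta_rW~\cong~\cX^0(S,q_2),
\end{equation}
since the right side is a lattice in $K_0$, whose quotient by $\eta$ has length $\delta$.

Write $S=r_1\cdots r_{2m+1}$, $\Delta_j=r_1\cdots r_j$ and $M_j=Sq_2/\Delta_j$. Let $W_j$ be the quotient of $W$ by $\eta_{r_1}W+\cdots+\eta_{r_j}W$. We show by induction that
$$W_j~\cong~\begin{cases}\cT^+(\Delta_j,M_j)&\text{if $j$ is even},\\ \cX^0(\Delta_j,M_j)&\text{if $j$ is odd}.\end{cases}$$
This is true for $j=0$. Suppose that it holds for some $j\leq2m$.

If $j$ is even, then $\cT(\Delta_j,M_j)\to\cT(\Delta_j,M_{j+1})$ is surjective by Proposition \ref{generation}. By Lemma \ref{congruence}, $W_{j+1}$ is the $r_{j+1}$-new quotient of $\cT^+(\Delta_j,M_j)$. Corollary \ref{moves} identifies this quotient with $\cX^0(\Delta_{j+1},M_{j+1})$.

If $j$ is odd, then $r_{2m+1}$ divides $M_{j+1}$. By (\ref{cuspidal}), both $\cX(\Delta_j,M_j)$ and $\cX(\Delta_j,M_{j+1})$ consist of elements of degree zero. Lemmas \ref{ihara}(2) and \ref{congruence}, with Corollary \ref{moves}, give $W_{j+1}\cong\cT^-(\Delta_{j+1},M_{j+1})$. Since $c_1$ vanishes at levels prime to $q_1$, Proposition \ref{generation} shows that multiplication by $c_2$ maps this module onto $\cT^+(\Delta_{j+1},M_{j+1})$. The two modules are $\Z_p$-free of the same rank, so they are isomorphic.

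The case $j=2m+1$ is (\ref{lowering}).
\end{proof}

\subsection{The global index}

\begin{theorem}\label{main} Suppose that $p$ satisfies $\mathrm{(H)}$, and let $q_1,\dots,q_k$ be the prime factors of $D$ that are congruent to $-1$ modulo $p$. Then $p\mid i(D)$ if and only if $t\geq5$ and $k\geq2$. For $t\geq5$ we have
$$\ord_p i(D)~\geq~\frac{t-3}{2}\sum_{1\leq a<b\leq k}\ord_p\gcd(q_a+1,q_b+1),$$
with equality if $k\leq2$ or $t=5$.
\end{theorem}

\begin{proof} By Proposition \ref{vanishing}, a component that contributes to (\ref{sum}) is Eisenstein and satisfies $2\leq u\leq k$, $s\geq2$ and $u\neq s+1$. There is no such component if $t\leq3$ or $k\leq1$.

Let $t\geq5$. The Eisenstein components with $u=2$ correspond to the pairs $\{q_a,q_b\}$, and by Theorem \ref{local} they contribute exactly the displayed sum. If $k\leq2$ or $t=5$, the conditions above force $u=2$, so nothing else contributes.
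\end{proof}

\begin{cor}\label{every} Every positive integer $N$ prime to $6$ divides $i(D)$ for infinitely many $D$ with five prime factors.
\end{cor}

\begin{proof} By Dirichlet's theorem there are infinitely many products $D$ of three distinct primes congruent to $2$ and two further primes congruent to $-1$ modulo $N$. For such $D$, every prime factor of $N$ satisfies (H), and Theorem \ref{main} gives $N\mid i(D)$.
\end{proof}

\section{Almost all discriminants}\label{secDENS}

For a fixed prime $p$, hypothesis (H) fails for almost all $D$. It holds with positive probability when $p$ has size $\log\log D$, and we use primes of this size.

\begin{theorem}\label{density} Among the discriminants $D$ of definite quaternion algebras over $\Q$, those satisfying
$$i(D)~>~(\log D)^{\frac13\log\log\log D}$$
have density one. This remains true if $i(D)$ is replaced by its largest divisor prime to a fixed positive integer.
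\end{theorem}

\begin{proof} The discriminants have density $3/\pi^2$ among the positive integers. We may therefore discard any $o(x)$ of the integers $D\leq x$. Fix an integer $g\geq1$. For large $x$, put $y=\log\log x$ and $z=x^{1/y}$, and choose distinct primes $p_1,\dots,p_g$ in $[y,2y]$.

We use the estimate of Norton \cite{No} and Pomerance \cite{Po}. If $(a,b)=1$, $b\geq2$, and $\ell_0$ is the least prime congruent to $a$ modulo $b$, then
$$\sum_{\substack{\ell\leq w\\ \ell\equiv a\ (b)}}\frac1\ell~=~\frac{\log\log w}{\varphi(b)}+O\!\left(\frac1{\ell_0}+\frac{\log b}{\varphi(b)}\right)$$
uniformly for $w\geq b$, the sum being over primes. We apply it with $b=p_i$ and $b=p_ip_j$, noting that a prime congruent to $\pm1$ modulo $p_i$ exceeds $y$. It shows that the following primes have reciprocal sum $o(1)$: the $p_i$ themselves; the primes up to $x$ that are $\pm1$ modulo each of two different $p_i$; and the primes in $(z,x]$ that are $\pm1$ modulo some $p_i$. We discard the integers divisible by any of them.

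Let $\mathcal{P}_i^\pm$ be the set of the remaining primes up to $z$ that are congruent to $\pm1$ modulo $p_i$. These $2g$ sets are disjoint. Each has reciprocal sum $y/(p_i-1)+o(1)$, which lies in $[1/3,2]$ for large $x$. Let $\mathcal{A}_i$ be the event that $D$ has no prime factor in $\mathcal{P}_i^+$ and at least two in $\mathcal{P}_i^-$.

Since $\log z/\log x\to0$, the fundamental lemma of Kubilius \cite[Chapter 3]{El} applies. It says that for a uniformly random $D\leq x$, the joint distribution of the events $\ell\mid D$ with $\ell\leq z$ is within $o(1)$, in total variation, of that of independent events of probabilities $1/\ell$. In the independent model the $\mathcal{A}_i$ are independent. The number of primes chosen from $\mathcal{P}_i^\pm$ is within $o(1)$ of a Poisson variable with mean in $[1/3,2]$, so each $\mathcal{A}_i$ has probability at least an absolute constant $\kappa>0$. Hence some $\mathcal{A}_i$ occurs for all but $((1-\kappa)^g+o(1))x$ of the integers $D\leq x$.

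By the Hardy--Ramanujan theorem we may also assume that $(t-3)/2>y/3$. If $D$ is a discriminant that has not been discarded and $\mathcal{A}_i$ occurs, then $p_i$ satisfies (H). Theorem \ref{main} shows that $i(D)$ is divisible by
$$p_i^{(t-3)/2}~>~y^{y/3}~=~(\log x)^{\frac13\log\log\log x}.$$
For large $x$, the prime $p_i$ does not divide a given fixed integer. As $g$ was arbitrary, both assertions follow.
\end{proof}

\end{document}
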